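\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{stmaryrd,amsmath,amssymb}

\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\id}{\mathit{id}}
\newcommand{\DeltaO}{\Delta_{out}}
\newcommand{\DeltaI}{\Delta_{in}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\link}[1]{\xrightarrow{#1}}

\begin{document}
\pagestyle{plain}
\title{Deciding Equivalence of Separated Basic Macro Tree Transducers without a Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 2019, Seidl, Palenta and Maneth proved that equivalence of total deterministic
separated basic macro tree transducers is decidable relative to a deterministic
top-down tree automaton, and in polynomial time if the automaton accepts all trees.
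Their proof first puts both transducers into an earliest normal form and then
computes two families of formulas.
We give a shorter proof which needs no normal form.
The algorithm is a single loop that collects equations between trees,
and the only outside tool is syntactic unification.
\end{abstract}

\section{Introduction}

Attribute grammars~\cite{Knuth} and macro tree transducers (MTTs)~\cite{EV}
describe computations that follow the structure of an input tree.
Courcelle and Franchi-Zannettacci~\cite{CF} showed that equivalence is decidable for
separated non-nested attribute systems, by passing to MTTs that are \emph{basic}
(state calls are not nested) and \emph{separated} (parameter values are built from
an alphabet of their own).
Seidl, Palenta and Maneth~\cite{SPM} later obtained a polynomial time bound for
total transducers of this kind.
The subject of this paper is a simpler proof of their main theorem.

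Two equivalent transducers need not write their output at the same moment.
Consider the states in Figure~\ref{fig:rules}.
On input $f^n(g)$, state $q$ writes the list $y,\suc(y),\ldots,\suc^n(y)$,
and $q'$ writes the list $y',\ldots,\suc^{n-1}(y')$.
Suppose that the transducer which calls $q'$ has already written one list element,
while the transducer which calls $q$ has not.
Then we must compare the \emph{tail} of the output of $q$ with the whole output of $q'$.
The two agree on all inputs exactly if $\suc(y)=y'$.

\begin{figure}[htb]
\[
\begin{array}{lcl@{\qquad}lcl}
q(f(x_1),y) &\to& \cons(y,q(x_1,\suc(y))) & q(g,y) &\to& \cons(y,\nil)\\
q'(f(x_1),y') &\to& \cons(y',q'(x_1,\suc(y'))) & q'(g,y') &\to& \nil
\end{array}
\]
\caption{Two states whose outputs are one list element apart.}\label{fig:rules}
\end{figure}

The proof in~\cite{SPM} removes such leads by making both transducers
\emph{earliest}. This takes a fixpoint computation in a lattice of patterns and
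the construction of new transducers. The resulting states are then compared through an
inductively defined relation with five cases, which is translated into two families
of formulas.

We leave the lead where it is and record it as a path, such as ``tail'' above.
This path must exist in the output of the slower state on one fixed small input,
so there are few possibilities.
Moreover, it suffices to vary one input subtree at a time, so that there is only one
case, namely that of two calls on the same subtree.
These two observations are the content of Section~\ref{s:compare}.
In Section~\ref{s:poly}, a single loop collects the equations that the parameters
must satisfy. The transducers are equivalent if and only if no equation arrives at
the pair of initial states.

\section{Separated Basic Macro Tree Transducers}\label{s:basics}

We use the setting of~\cite{SPM}. The two transducers to be compared share a ranked
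input alphabet $\Sigma$ and a ranked output alphabet $\Delta$, which is the disjoint
union of $\DeltaO$ and $\DeltaI$.
A \emph{total deterministic separated basic MTT} $M$ has finitely many states and, for each
state $q$ and each $f\in\Sigma$ of rank $k$, exactly one rule
$q(f(x_1,\ldots,x_k),y_1,\ldots,y_l)\to T$, where
\[
T\ ::=\ a(T_1,\ldots,T_m)\ \mid\ y_j\ \mid\ r(x_i,S_1,\ldots,S_l).
\]
Here $a\in\DeltaO$, $r$ is a state, and $S_1,\ldots,S_l$ are trees over $\DeltaI$ and the
\emph{parameters} $y_1,\ldots,y_l$. A subtree $r(x_i,\underline S)$ is a \emph{call on $x_i$}.
To \emph{evaluate} it on an input tree $t$ means to replace it by
$\sem{r}(t)[\underline S/\underline y]$.
The output $\sem{q}(f(t_1,\ldots,t_k))$ is obtained from $T$ by evaluating each call on
$x_i$ on $t_i$. Thus, outputs are trees over $\Delta$ and the parameters.
An \emph{axiom} $A$ is a tree of the form $T$ which contains no parameters and has calls on
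$x_1$ only. The output of $(M,A)$ on $t$ is obtained by evaluating these calls on $t$.

A \emph{deterministic top-down tree automaton} (DTA) $D$ has an initial state $b_0$ and,
for each state $b$ and each $f\in\Sigma$ of rank $k$, at most one transition
$b(f)\to(b_1,\ldots,b_k)$. The set $\dom(b)$ consists of the trees $f(t_1,\ldots,t_k)$
for which there is such a transition with $t_i\in\dom(b_i)$ for all $i$.
Two pairs $(M,A)$ and $(M',A')$ are \emph{equivalent relative to $D$} if their outputs
agree on $\dom(b_0)$.
We may assume that all states of $D$ are reachable and have non-empty domains.
The usual emptiness test provides for each $b$ a \emph{default tree} $d_b\in\dom(b)$
of minimal height, where a leaf has height $0$. Let $h$ be the largest height of a default
tree. Then $h$ is less than the number of states of $D$.
If $D$ accepts all trees, then so does each of its states, and $h=0$.

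Let $\Gamma$ be the set of symbols in $\DeltaO$ of positive rank.
A \emph{value} is a tree over $\Delta\setminus\Gamma$ and parameters.
It is convenient to allow the slightly more general right-hand sides
\[
T\ ::=\ a(T_1,\ldots,T_m)\ \mid\ S\ \mid\ r(x_i,S_1,\ldots,S_l),
\]
where $a\in\Gamma$ and $S,S_1,\ldots,S_l$ are values.
Every output then consists of $\Gamma$-symbols on top of values.
We adopt the following conventions, at polynomial cost.
\begin{itemize}
\item The axiom $A$ is replaced by a new state $q_0$. Its right-hand side for $f$ is $A$,
with each call $r(x_1,\underline S)$ replaced by $T[\underline S/\underline y]$, where
$T$ is the right-hand side for $r$ and $f$. Thus $\sem{q_0}(t)$ is the output of $(M,A)$ on $t$.
Likewise, $A'$ is replaced by $q_0'$.
\item All states have the same number $l\geq1$ of parameters, some of which may be unused.
They are named $y_1,\ldots,y_l$ in $M$ and $y_1',\ldots,y_l'$ in $M'$.
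\item Each transducer has a state $\id$, all of whose rules return the first parameter.
\end{itemize}

As in~\cite{LMN}, our paths record labels. A \emph{path} is a word of pairs $(a,i)$, where
$a\in\Gamma$ and $i$ is between $1$ and the rank of $a$. For a tree $s$ we set $s/\varepsilon=s$ and
\[
s/(a,i)u=\begin{cases} s_i/u & \text{if } s=a(s_1,\ldots,s_m),\\
\bot & \text{otherwise,}\end{cases}
\]
where $\bot$ is a fresh constant. Note that $(s/u)/w=s/uw$.
We call $u$ a \emph{path of $s$} if $s/u\neq\bot$. A tree has at most as many paths as nodes.
A \emph{value substitution} maps the $2l$ parameters to values. Substitutions are written on
the right, so $\sigma\theta$ means first $\sigma$, then $\theta$.
Since values contain no $\Gamma$-symbols, every value substitution $\theta$ satisfies
\begin{equation}\label{e:sep}
(s\theta)/u=(s/u)\theta .
\end{equation}
An \emph{equation} $e$ is a pair of trees $s\doteq s'$. We form $e\theta$ and $e/u$ on both
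sides, and say that $\theta$ \emph{solves} $e$ if the two sides of $e\theta$ are identical.

\section{Top-Down Comparison of Transducers}\label{s:compare}

A \emph{comparison} is a tuple $P=(b,q,v,q',v')$ of states $b$, $q$, $q'$ of $D$, $M$, $M'$,
a path $v$ of $\sem{q}(d_b)$ and a path $v'$ of $\sem{q'}(d_b)$, such that at least one of
$v,v'$ is empty. For $t\in\dom(b)$, it gives rise to the equation
\[
e_P(t):\qquad \sem{q}(t)/v\ \doteq\ \sem{q'}(t)/v' .
\]
Our task is to decide whether, for $P_0=(b_0,q_0,\varepsilon,q_0',\varepsilon)$, all equations
$e_{P_0}(t)$ have identical sides.

For a transition $b(f)\to(b_1,\ldots,b_k)$ and $1\leq i\leq k$, we call
\[
\alpha_i=f(d_{b_1},\ldots,d_{b_{i-1}},x,d_{b_{i+1}},\ldots,d_{b_k})
\]
a \emph{step} from $b$ to $b_i$, and write $\alpha_i[t]$ for the result of replacing $x$ by $t$.
Because calls are not nested, steps are all we need to consider.

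\begin{lemma}\label{l:one}
Let $P=(b,q,v,q',v')$ be a comparison, let $b(f)\to(b_1,\ldots,b_k)$ be a transition with steps
$\alpha_1,\ldots,\alpha_k$, and let $t_i\in\dom(b_i)$. If a value substitution $\theta$ solves
$e_P(f(d_{b_1},\ldots,d_{b_k}))$ and all $e_P(\alpha_i[t_i])$, then it solves
$e_P(f(t_1,\ldots,t_k))$.
\end{lemma}

\begin{proof}
Assume $k\geq1$, since otherwise there is nothing to prove.
Fix a position $p$, i.e., a sequence of child numbers, and consider the label at $p$ in the left
side of $e_P(f(s_1,\ldots,s_k))\theta$, counting ``absent'' as a label.
It is found by walking down $\sem{q}(f(s_1,\ldots,s_k))\theta$ along $v$ and then along $p$.
This walk enters the output of at most one call of the rule for $q$ and $f$, and the rule
determines which one. So the label is a function $\lambda(s_i)$ of a single argument.
Likewise, the label at $p$ in the right side is a function $\lambda'(s_j)$.
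If $i=j$, the input $\alpha_i[t_i]$ shows that $\lambda(t_i)=\lambda'(t_j)$.
If $i\neq j$, the inputs $\alpha_i[t_i]$, $f(d_{b_1},\ldots,d_{b_k})$ and $\alpha_j[t_j]$ show,
in this order, that
\[
\lambda(t_i)=\lambda'(d_{b_j})=\lambda(d_{b_i})=\lambda'(t_j).
\]
Hence the two sides of $e_P(f(t_1,\ldots,t_k))\theta$ agree at every position.
\qed
\end{proof}

Next, we move a comparison across a step $\alpha=\alpha_i$ from $b$ to $c=b_i$.
For a state $q$ of either transducer, take its right-hand side for $f$, evaluate the calls on $x_j$
on $d_{b_j}$ for all $j\neq i$, and rename $x_i$ to $x$. Then replace each maximal value $S$
outside of the calls by $\id(x,S,\ldots,S)$.
The resulting tree $q^\alpha$ consists of $\Gamma$-symbols on top of calls on $x$, and
evaluating these calls on $t$ yields $\sem{q}(\alpha[t])$.

Let $P=(b,q,v,q',v')$, and suppose that $q^\alpha/u=r(x,\underline S)$ and
$(q')^\alpha/u'=r'(x,\underline S')$ are calls.
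Let $\sigma$ be the value substitution $[\underline S/\underline y,\underline S'/\underline y']$.
By~\eqref{e:sep}, for all $t$, $w$ and $w'$,
\begin{equation}\label{e:call}
(\sem{r}(t)/w)\sigma=\sem{q}(\alpha[t])/uw,\qquad
(\sem{r'}(t)/w')\sigma=\sem{q'}(\alpha[t])/u'w'.
\end{equation}
We draw a \emph{link} $P\link{\alpha,\sigma}R$ to each comparison $R=(c,r,w,r',w')$ for which
there is a path $z$ with $uw=vz$ and $u'w'=v'z$. For such a link, \eqref{e:call} says that
\begin{equation}\label{e:link}
e_R(t)\sigma\ =\ e_P(\alpha[t])/z\qquad\text{for all }t\in\dom(c).
\end{equation}

\begin{example}\label{ex:links}
Consider Figure~\ref{fig:rules} with the one-state DTA that accepts all trees.
Then $d_b=g$, and $\alpha=f(x)$ is the only step.
We have $q^\alpha=\cons(\id(x,y),q(x,\suc(y)))$, and similarly for $q'$.
Write $\hd=(\cons,1)$ and $\tl=(\cons,2)$.
The question from the Introduction is the comparison $P=(b,q,\tl,q',\varepsilon)$. It has two links.
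For $z=\hd$ we obtain a link to $R=(b,q,\hd,\id,\varepsilon)$ with $[\suc(y)/y,\,y'/y']$.
For $z=\tl$ we obtain a link back to $P$ with $[\suc(y)/y,\,\suc(y')/y']$.
\qed
\end{example}

By~\eqref{e:link}, a link compares a subtree of the two outputs.
The next lemma shows that, once the default input has been checked, the links miss no difference.

\begin{lemma}\label{l:step}
Let $P=(b,q,v,q',v')$ be a comparison, $\alpha$ a step from $b$ to $c$, and $t\in\dom(c)$.
If a value substitution $\theta$ solves $e_P(\alpha[d_c])$ but not $e_P(\alpha[t])$, then there
is a link $P\link{\alpha,\sigma}R$ such that $\theta$ does not solve $e_R(t)\sigma$.
\end{lemma}

\begin{proof}
Write $e_P(\alpha[d_c])\theta$ as $o\doteq o$ and $e_P(\alpha[t])\theta$ as $s\doteq s'$.
Call a path $z$ \emph{bad} if $o/z\neq\bot$ and $s/z\neq s'/z$.
Since $v$ or $v'$ is empty, we have $o\neq\bot$, so $\varepsilon$ is bad.

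Suppose that $z$ is bad and that no prefix of $vz$ leads to a call in $q^\alpha$.
As $o/z\neq\bot$, the path $vz$ then leads to a symbol $a\in\Gamma$ in $q^\alpha$.
This symbol is the root of both $o/z$ and $s/z$, say $s/z=a(s_1,\ldots,s_m)$ with $m\geq1$.
If $s'/z(a,i)$ were equal to $s_i$ for all $i$, then $s'/z$ would equal $s/z$.
So some extension $z(a,i)$ is bad.
The same argument applies if no prefix of $v'z$ leads to a call in $(q')^\alpha$.

Start with $z=\varepsilon$ and extend it in this way for as long as possible.
Since $o$ is finite, we end with a bad path $z$ such that $vz=uw$ and $v'z=u'w'$, where
$q^\alpha/u=r(x,\underline S)$ and $(q')^\alpha/u'=r'(x,\underline S')$ are calls.
Let $\sigma=[\underline S/\underline y,\underline S'/\underline y']$.
One of $w,w'$ is empty. Indeed, if $z=\varepsilon$, they are suffixes of $v,v'$, and
otherwise the side that caused the last extension has only just reached its call.
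By~\eqref{e:sep} and~\eqref{e:call}, we have $(\sem{r}(d_c)/w)\sigma\theta=o/z\neq\bot$.
So $w$ is a path of $\sem{r}(d_c)$, and likewise $w'$ is a path of $\sem{r'}(d_c)$.
Therefore $R=(c,r,w,r',w')$ is a comparison and $P\link{\alpha,\sigma}R$ is a link.
By~\eqref{e:sep} and~\eqref{e:link}, the equation $e_R(t)\sigma\theta$ is $s/z\doteq s'/z$,
and its sides differ.
\qed
\end{proof}

\section{Polynomial Time}\label{s:poly}

A set $E$ of equations \emph{implies} an equation $e$ if every substitution, of arbitrary trees for
the parameters, that solves $E$ also solves $e$. The algorithm keeps a set $E_P$ of equations for each
comparison $P=(b,q,v,q',v')$. The \emph{candidates} for $P$ are
\begin{enumerate}
\item the equations $e_P(f(d_{b_1},\ldots,d_{b_k}))$ for the transitions $b(f)\to(b_1,\ldots,b_k)$, and
\item the equations $e\sigma$ for the links $P\link{\alpha,\sigma}R$ and $e\in E_R$.
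\end{enumerate}
The whole algorithm is the following loop.
\begin{quote}
\emph{Start with all $E_P$ empty. While some $P$ has a candidate that is not implied by $E_P$,
add this candidate to $E_P$.}
\end{quote}

\begin{example}
We continue Example~\ref{ex:links}. The set $E_R$ receives $y\doteq y'$. Through the first link,
$E_P$ receives $\suc(y)\doteq y'$. The other candidates for $P$ are $\nil\doteq\nil$,
$\cons(\suc(y),\nil)\doteq\cons(y',\nil)$ and, through the second link,
$\suc(\suc(y))\doteq\suc(y')$. All three are implied.
\qed
\end{example}

\begin{lemma}\label{l:correct}
When the loop stops, the following holds for each $P=(b,q,v,q',v')$.
\begin{enumerate}
\item[(a)] Every equation in $E_P$ has the form $e_P(t)/z$ with $t\in\dom(b)$.
\item[(b)] Every value substitution $\theta$ that solves $E_P$ solves $e_P(t)$ for all $t\in\dom(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is an invariant of the loop. Candidates of the first kind have this form, and for the
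second kind, \eqref{e:sep} and~\eqref{e:link} give $(e_R(t)/z')\sigma=e_P(\alpha[t])/zz'$.

We prove (b), for all $P$ and $\theta$, by induction on $t=f(t_1,\ldots,t_k)$.
Let $b(f)\to(b_1,\ldots,b_k)$ be the transition for $f$, with steps $\alpha_1,\ldots,\alpha_k$.
Since the loop has stopped, $\theta$ solves all candidates for $P$.
In particular, it solves $e_P(f(d_{b_1},\ldots,d_{b_k}))$, which is $e_P(\alpha_i[d_{b_i}])$
for each $i$. Moreover, for each link $P\link{\alpha_i,\sigma}R$, the value substitution
$\sigma\theta$ solves $E_R$. By induction it solves $e_R(t_i)$, i.e., $\theta$ solves $e_R(t_i)\sigma$.
By Lemma~\ref{l:step}, $\theta$ solves $e_P(\alpha_i[t_i])$ for each $i$, and by
Lemma~\ref{l:one} it solves $e_P(t)$.
\qed
\end{proof}

For the running time, we store equations as directed acyclic graphs (dags) and use the classical
facts on unification~\cite{Robinson,PW}. A finite solvable set $E$ of equations has a
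\emph{most general} solution $\mu$, which means that the solutions of $E$ are exactly the
substitutions $\mu\theta$. It can be chosen to be idempotent and to involve only variables of $E$.
Given dags for $E$, one can decide solvability and compute dags for $\mu$ in polynomial time.
So implication can be tested in polynomial time as well: $E$ implies $e$ if and only if $E$ is
unsolvable or the two sides of $e\mu$ are identical.

\begin{lemma}\label{l:time}
The loop can be run in time $N^{O(h+1)}$, where $N$ is the total size of $M$, $M'$ and $D$.
\end{lemma}

\begin{proof}
Evaluating a call with $m$ nodes on $t$ gives a tree with at most $m$ times as many nodes as the
output of the called state on $t$. By induction, an output for an input of height $j$ has at most
$N^{j+1}$ nodes. Let ``polynomial'' mean polynomial in $N^{h+1}$.
Then the trees $\sem{q}(d_b)$ and $q^\alpha$ and the candidates of the first kind have polynomial
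size. Hence there are polynomially many comparisons and links, and all these objects can be
computed in polynomial time.

Each $E_P$ receives at most $2l+1$ equations. To see this, let $\mu$ be a most general solution of
$E_P$, initially the identity, and count the variables that occur in the images of the $2l$ parameters
under $\mu$. When $e$ is added, the sides of $e\mu$ differ. Either $E_P$ becomes unsolvable, and from
then on implies everything, or its new most general solution is $\mu\nu$, where $\nu$ is an idempotent
most general solution of $e\mu$ that involves only variables of $e\mu$. This $\nu$ eliminates at least
one of the counted variables, which can happen at most $2l$ times.

So the loop has polynomially many rounds. A dag for $e\sigma$ is obtained from a dag for $e$ by
adding the trees of $\sigma$ and redirecting the edges that point to parameters. Each round therefore
raises the largest size of a stored dag by at most a fixed polynomial amount, and all dags stay of
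polynomial size. Finally, a round consists of polynomially many implication tests.
\qed
\end{proof}

We now obtain the main theorem of~\cite{SPM}, with a time bound for every $D$.

\begin{theorem}\label{t:main}
Let $M$ and $M'$ be total deterministic separated basic MTTs with axioms $A$ and $A'$, and let $D$
be a DTA. Equivalence of $(M,A)$ and $(M',A')$ relative to $D$ is decidable in time $n^{O(h+1)}$,
where $n$ is the size of the instance. In particular, it is decidable in polynomial time if $D$
accepts all input trees, and also for each fixed $D$.
\end{theorem}

\begin{proof}
Adopt the conventions of Section~\ref{s:basics}, run the loop, and inspect $E_{P_0}$.
If this set is empty, then the identity substitution solves it, and Lemma~\ref{l:correct}(b) gives
$\sem{q_0}(t)=\sem{q_0'}(t)$ for all $t\in\dom(b_0)$.
Otherwise, by Lemma~\ref{l:correct}(a), it contains an equation $e_{P_0}(t)/z$ with $t\in\dom(b_0)$.
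An equation with identical sides is never added, so $\sem{q_0}(t)\neq\sem{q_0'}(t)$.
The time bound is Lemma~\ref{l:time}. Recall that $h=0$ if $D$ accepts all trees.
\qed
\end{proof}

\section{Applications}

The algorithm also explains a negative answer.

\begin{corollary}
If two total deterministic separated basic MTTs with axioms are not equivalent on all input trees,
then an input tree on which they differ can be computed in polynomial time.
\end{corollary}

\begin{proof}
Store with each equation the tree $t$ from Lemma~\ref{l:correct}(a). It arises from a tree
$f(d_{b_1},\ldots,d_{b_k})$ by applying at most one step per round, so it has polynomial size when $h=0$.
Return the tree stored with any equation of $E_{P_0}$.
\qed
\end{proof}

As in~\cite{SPM}, the automaton $D$ lets us treat \emph{partial} transducers, in which rules may be missing.

\begin{corollary}
Equivalence of partial deterministic separated basic MTTs is decidable.
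\end{corollary}

\begin{proof}
Since calls are not nested, no call is ever discarded. The domain of $(M,A)$ is therefore accepted by
the following DTA. Its states are sets $C$ of states of $M$, and the initial one consists of the states
in $A$. It has the transition $C(f)\to(C_1,\ldots,C_k)$ if all states in $C$ have a rule for $f$, where
$C_i$ collects the states that these rules call on $x_i$. Equivalence of tree automata is decidable, so we
can test whether the two domains agree. If they do, we supply the missing rules arbitrarily and apply
Theorem~\ref{t:main} relative to this DTA.
\qed
\end{proof}

\section{Related Work}

Decidability for separated non-nested attribute systems, and their reduction to transducers, are due to
Courcelle and Franchi-Zannettacci~\cite{CF}. The polynomial bound is due to Seidl, Palenta and
Maneth~\cite{SPM}, who extend the earliest normal form of top-down tree transducers~\cite{EMS}.
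We know of no later proof. Two ideas of~\cite{SPM} are reused here. One is to describe the admissible
parameter values by equations and to bound the length of chains of such descriptions. The other is to
plug in a minimal input tree when two calls read different subtrees, which is the germ of
Lemma~\ref{l:one}.

The observation that a small completion of the input bounds the lead of one transducer over an equivalent
one goes back to the work of \'Esik~\cite{Esik} and Engelfriet~\cite{Eng} on top-down tree transducers;
see the survey~\cite{Maneth}. The automaton described there stores whole difference trees, of which
there are too many for a polynomial bound. A comparison stores only one path.

The loop of Section~\ref{s:poly} is a backward propagation of Herbrand equalities through a flow graph,
for which M\"uller-Olm, R\"uthing and Seidl~\cite{MRS} prove a polynomial bound.
Keeping just the witnesses that are not implied by earlier ones is familiar from equivalence tests for
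weighted automata~\cite{Tzeng}. In our setting it means that solved forms are used for tests only and are never
propagated, which is why the dags grow additively.
What this paper adds is the direct reduction of Section~\ref{s:compare} from the given transducers to such a
flow graph.

\section{Conclusion}

We have reproved the equivalence theorem of~\cite{SPM} from two short lemmas on trees and one loop.
Each restriction on the transducers has a visible role. The absence of nesting lets us vary one input
subtree at a time. Separation gives~\eqref{e:sep}, so that the paths of an output do not depend on the
parameter values. Totality makes a single leaf a default input, so that there are only polynomially many
comparisons. If an arbitrary DTA is part of the instance, our bound is exponential in the height of its
default trees, and we leave open whether the method can be made polynomial in that case as well.

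\begin{thebibliography}{99}

\bibitem{CF}
B.~Courcelle and P.~Franchi-Zannettacci.
On the equivalence problem for attribute systems.
\emph{Information and Control}, 52:275--305, 1982.

\bibitem{Eng}
J.~Engelfriet.
Some open questions and recent results on tree transducers and tree languages.
In \emph{Formal Language Theory: Perspectives and Open Problems}. Academic Press, 1980.

\bibitem{EMS}
J.~Engelfriet, S.~Maneth, and H.~Seidl.
Deciding equivalence of top-down XML transformations in polynomial time.
\emph{J. Comput. Syst. Sci.}, 75(5):271--286, 2009.

\bibitem{EV}
J.~Engelfriet and H.~Vogler.
Macro tree transducers.
\emph{J. Comput. Syst. Sci.}, 31(1):71--146, 1985.

\bibitem{Esik}
Z.~\'Esik.
Decidability results concerning tree transducers~I.
\emph{Acta Cybernetica}, 5(1):1--20, 1980.

\bibitem{Knuth}
D.~E. Knuth.
Semantics of context-free languages.
\emph{Mathematical Systems Theory}, 2(2):127--145, 1968.

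\bibitem{LMN}
A.~Lemay, S.~Maneth, and J.~Niehren.
A learning algorithm for top-down XML transformations.
In \emph{PODS}, pages 285--296, 2010.

\bibitem{Maneth}
S.~Maneth.
Equivalence problems for tree transducers: A brief survey.
In \emph{AFL}, 2014. arXiv:1405.5597.

\bibitem{MRS}
M.~M\"uller-Olm, O.~R\"uthing, and H.~Seidl.
Checking Herbrand equalities and beyond.
In \emph{VMCAI}, pages 79--96, 2005.

\bibitem{PW}
M.~S. Paterson and M.~N. Wegman.
Linear unification.
\emph{J. Comput. Syst. Sci.}, 16(2):158--167, 1978.

\bibitem{Robinson}
J.~A. Robinson.
A machine-oriented logic based on the resolution principle.
\emph{J. ACM}, 12(1):23--41, 1965.

\bibitem{SPM}
H.~Seidl, R.~Palenta, and S.~Maneth.
Deciding equivalence of separated non-nested attribute systems in polynomial time.
In \emph{FoSSaCS}, 2019. Full version: arXiv:1902.03858.

\bibitem{Tzeng}
W.-G. Tzeng.
A polynomial-time algorithm for the equivalence of probabilistic automata.
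\emph{SIAM J. Comput.}, 21(2):216--227, 1992.

\end{thebibliography}
\end{document}
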